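\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{utheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ell}{\mathcal E}
\newcommand{\Orb}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cb}{\bar c}
\newcommand{\vb}{\bar v}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
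\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nor}{Nor}

\title[Intersection cohomology of Siegel modular varieties]
{Intersection cohomology of Siegel modular varieties:\\
a short proof of the stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18 (primary), 11F72, 22E45 (secondary)}
\keywords{Siegel modular varieties, intersection cohomology, endoscopy,
discrete series constants}

\begin{document}

\begin{abstract}
Morel proved Kottwitz's conjectural formula for the trace of a Hecke operator
times a power of Frobenius on the intersection cohomology of a Siegel modular
variety. We give a shorter proof of her theorem, for every genus, level and
coefficient system, and for each Levi subgroup separately.

The hard step is an identity between discrete series characters of endoscopic
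groups and truncated Lie algebra cohomology. We obtain it by applying
Harish-Chandra's matching conditions along a single line. No closed formula
for the discrete series constants is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article gives a new proof of the main theorem of Morel's paper \cite{M2}.
That theorem belongs to the comparison, begun by Ihara, Langlands and Kottwitz,
between the Lefschetz formula for a Shimura variety and the trace formula.
Kottwitz \cite{K3} stabilized the contribution of the open variety. Morel
computed the boundary terms in \cite{M1}. For Siegel varieties there is one for
each class of cuspidal Levi subgroups, and she stabilized each of them in
\cite[Theorem 5.3.2]{M2}. We reprove that result as Theorem \ref{th:main}.
Summing over the Levi subgroups gives the formula conjectured in
\cite[(10.1)]{K3}:

\begin{utheorem}[Morel]
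Let $G=\GSp_{2n}$, let $K=K^pG(\Z_p)\subset G(\Af)$ be a neat compact open
subgroup, and let $V$ be an algebraic representation of $G$. Let $IH^*(S^K,V)$
be the $\ell$-adic intersection cohomology, $\ell\ne p$, of the minimal
compactification of the Siegel variety $S^K$. If
$f^\infty=f^{p,\infty}\one_{G(\Z_p)}$ is compactly supported and bi-invariant
under $K$, then for all large $j$
\[
\Tr\bigl(\mathrm{Frob}_p^j\times f^\infty,\,IH^*(S^K,V)\bigr)
=\sum_{H}\iota(G,H)\,ST^H(f_H^{(j)}).
\]
The sum runs over the elliptic endoscopic triples of $G$ whose group $H$ has an
elliptic maximal torus over $\R$.
\end{utheorem}

The notation is explained in Section \ref{sec:stab}. As in \cite{M2}, $ST^H$ is
Kottwitz's explicit distribution on functions that are stable cuspidal at
infinity. Its relation to Arthur's stable trace formula, for which see
\cite{P}, plays no role in the proof.

The difficulty lies at the real place. One must identify a sum of discrete
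series characters, taken over endoscopic groups, with an alternating sum of
truncated Lie algebra cohomology groups. In \cite{M2} the characters are
expanded by Herb's formula \cite{H} as sums over matchings, and the resulting
identity is proved in a long appendix. Ehrenborg, Morel and Readdy later found
two better proofs of the central combinatorial identity. The first \cite{EMR1}
uses the Coxeter complex of the symmetric group. The second \cite{EMR2} uses
$2$-structures and valuations on polyhedral cones, and applies to all finite
Coxeter groups. Both compare the cohomological sum with Herb's expression. Zhu
\cite{Z} also uses Herb's formula, in his treatment of orthogonal Shimura
varieties.

We never evaluate the discrete series constants. They are functions of a point
$x$ in the Lie algebra of a split torus, and Harish-Chandra's matching
conditions say what happens when $x$ crosses a root hyperplane. In the sum over
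endoscopic groups, the terms produced at a hyperplane $x_i+x_{i'}=0$ cancel
between the symplectic and the orthogonal factor. If $x$ moves in the direction
$(1,\dots,1)$, it never crosses a hyperplane $x_i=x_{i'}$, so only the
coordinate hyperplanes matter. For a generating series $F$ in variables $\xi_a$
of square zero, this gives
\[
F(+\infty)=F(-\infty)\prod_a(1-\xi_a).
\]
Apart from their constant terms, $F(-\infty)$ has only positive weights and
$F(+\infty)$ only negative weights. Solving for $F(-\infty)$ by iteration yields
exactly the truncated cohomology. The argument takes little more than a page,
and it treats all cuspidal Levi subgroups and all components of their real tori
at once.

Two further simplifications shorten the rest. We normalize transfer factors to
be positive on the split torus, so that one evaluation determines the global
sign (Lemma \ref{lem:sign}); the need to determine such signs is stressed in
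\cite{Z}. We also apply Kottwitz's theorem directly to the hermitian part of the
Levi subgroup, so the prestabilization need not be repeated.

Several ideas are borrowed. From \cite{M2} we take the comparison of
coefficients along a Weyl orbit, the cancellation and the symmetry at $p$, and
the use of the product formula for large $j$. Wall-crossing is the method of
\cite[\S3]{GKM}. The final iteration is the Wiener--Hopf factorization in the
algebraic form of Baxter and Atkinson \cite{B,At}, which also underlies
Reineke's solution of the Harder--Narasimhan recursion \cite{R}. Listing each
part of an ordered partition backwards to get its sign appears in \cite{EMR1}.

Our inputs are all inputs of \cite{M2} as well: Harish-Chandra's character
formula, standard facts on transfer factors and Tamagawa numbers, and Kottwitz's
stabilization of the elliptic terms, with the fundamental lemmas on which it
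rests. The fixed point formula of \cite{M1} is needed only to pass from Theorem
\ref{th:main} to the statement above. We use no result proved in \cite{M2},
\cite{EMR1}, \cite{EMR2} or \cite{H}.

Section \ref{sec:fp} recalls the fixed point formula and Section \ref{sec:endo}
lists the endoscopic data. Sections \ref{sec:inf} and \ref{sec:p} contain the
calculations at infinity and at $p$, which are combined in Section
\ref{sec:stab}. The wall-crossing argument is in the appendix, which needs only
properties (C1)--(C4) of \S\ref{ss:rem}.

Throughout, $G_\gamma$ is the connected centralizer of $\gamma$, and $A_G$ is the
maximal split central torus of $G$. For a Levi subgroup $M$ we put
$n_M^G=|\Nor_G(M)(\Q)/M(\Q)|$ and
$D_M^G(\gamma)=\det(1-\Ad\gamma,\Lie G/\Lie M)$. We write $O$, $SO$, $TO$ for
ordinary, stable and twisted orbital integrals, and $f_M$ for the normalized
constant term of $f$. Both sides of the theorem are additive in $V$, so $V$ is
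assumed irreducible.

\section{The fixed point formula}\label{sec:fp}

\subsection{The groups and their Levi subgroups}

Let $G=\GSp_{2n}$, $n\ge1$, be defined by an antidiagonal alternating form, with
multiplier $c$. By convention $\GSp_0=\Gm$, with $c=\mathrm{id}$. Let $T$ be the
diagonal torus, $e_i$ its $i$-th entry, and $\eps_i=e_i-c/2$ for $1\le i\le n$.
The positive roots are the $\eps_i\pm\eps_{i'}$ ($i<i'$) and the $2\eps_i$, and
the Weyl group is $W=\{\pm1\}^n\rtimes\mathfrak S_n$. The Siegel datum has
cocharacter $\mu(z)=\mathrm{diag}(zI_n,I_n)$. We have $X_*(T)=\Z\mu\oplus\Z^n$,
where $\Z^n$ has as basis the coroots $\eps_i^\vee$ of the $2\eps_i$.

A Levi subgroup $M$ is \emph{cuspidal} if $(M/A_M)_\R$ has an anisotropic maximal
torus. Up to conjugacy, such a subgroup is
\[
M=M_l\times M_h,\qquad M_l=\Gm^r\times\GL_2^t,\qquad M_h=\GSp_{2m},
\qquad r+2t+m=n .
\]
Here $((g_a),g)$ is the block diagonal matrix with multiplier $c(g)$, first
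blocks $c(g)g_a$ and, if $m>0$, middle block $g$. Thus $\mu$ factors through
$M_h$. The order of the linear factors is immaterial in what follows. We have
$n_M^G=2^{r+t}r!\,t!$. Put $m_M=2$ if $m=0$ and $m_M=1$ otherwise.

Let $I=I_1\sqcup I_2$ index the linear factors, with $|I_1|=r$ and $|I_2|=t$. We
also view $a\in I$ as a \emph{block} of one or two indices in $\{1,\dots,n\}$,
and call the last $m$ indices \emph{hermitian}. Define a character $\alpha_a$ of
$M$ by $\alpha_a=c\,g_a^2$ for $a\in I_1$ and $\alpha_a=c\det g_a$ for
$a\in I_2$. On $T$ it is a root, and its coroot
$\alpha_a^\vee=\sum_{i\in a}\eps_i^\vee$ is central in $M$. The formula
\[
u_a(\gamma)=\gamma\cdot\alpha_a^\vee(\alpha_a(\gamma))^{-1}
\]
defines commuting involutions of $M$. They preserve centralizers and hermitian
components. Each $u_a$ acts on $T$ as the reflection in $\alpha_a$, and is induced
by an element of $\Nor_G(M)(\Q)$. For $J\subset I$ put $u_J=\prod_{a\in J}u_a$.

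\subsection{The terms of the formula}

Let $P=(J_1,\dots,J_k)$ be an ordered partition of $I$ into $|P|=k$ nonempty
parts. Put $\varpi_l=\sum_{a\in J_1\cup\dots\cup J_l}\alpha_a^\vee$. Let
$Q_P=M_PN_P\supset M$ be the parabolic subgroup whose roots are nonnegative on
$\varpi_1+\dots+\varpi_k$, and let $\rho_P$ be half the sum of the roots of $N_P$.
Denote by $H^*(\Lie N_P,V)_{>0}$ the part of the cohomology on which each
$\varpi_l$ has weights $>-\langle\rho_P,\varpi_l\rangle$. For $\gamma$ elliptic
in $M(\R)$, set
\begin{equation}\label{eq:LM}
L_M(\gamma)=\frac{m_M}{r!\,t!}\sum_P(-1)^{r+t-|P|}\,
|D_M^{M_P}(\gamma)|^{1/2}\,\delta_{Q_P(\R)}^{1/2}(\gamma)\,
\Tr\bigl(\gamma,H^*(\Lie N_P,V)_{>0}\bigr).
\end{equation}
This is the function $L_M$ of \cite[\S1.2]{M2}. The classes of pairs $(Q,g)$
used there correspond to the $Q_P=g^{-1}Qg$, and the two group orders in the
coefficient there have product $|\mathfrak S_r\times\mathfrak S_t|$.

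Let $L/\Q_p$ be unramified of degree $j\ge1$, with ring of integers
$\mathfrak o$, and let $\phi_j$ be the characteristic function of
$M_h(\mathfrak o)\mu(p^{-1})M_h(\mathfrak o)$. Let $C_j$ be the set of classes of
Kottwitz triples $(\gamma_0;\gamma,\delta)\in M_h(\Q)\times M_h(\Af^p)\times M_h(L)$
with trivial invariant and $c(\gamma_0)>0$. Let $c(\gamma_0;\gamma,\delta)$ be
Kottwitz's constant. These are defined in \cite[\S\S2--3]{K3}. Put
\begin{multline}\label{eq:TrM}
\Tr_M(f^\infty,j)=\sum_{\gamma_L}\ \sum_{(\gamma_0;\gamma,\delta)\in C_j}
\chi(M_{l,\gamma_L})\,c(\gamma_0;\gamma,\delta)\,
\delta_{Q(\Q_p)}^{1/2}(\gamma_L\gamma_0)\\
\times O_{\gamma_L\gamma}(f_M^{p,\infty})\,O_{\gamma_L}(\one_{M_l(\Z_p)})\,
TO_\delta(\phi_j)\,L_M(\gamma_L\gamma_0).
\end{multline}
Here $\gamma_L$ runs over the semisimple classes of $M_l(\Q)$ that are elliptic
over $\R$, $Q$ is the standard parabolic subgroup with Levi factor $M$, and $\chi$
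is the Euler characteristic of \cite[7.10]{GKM}. A nonzero term has
$|c(\gamma_0)|_p=p^j$ and $\gamma_L$ conjugate into $M_l(\Z_p)$. For such a term
\begin{equation}\label{eq:Nj}
\delta_{Q(\Q_p)}^{1/2}(\gamma_L\gamma_0)=N_j:=p^{j(n(n+1)-m(m+1))/4}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.7.1]{M1}}]\label{th:fp}
For $j$ large, the trace of $\mathrm{Frob}_p^j\times f^\infty$ on $IH^*(S^K,V)$
is $\sum_M\Tr_M(f^\infty,j)$, where $M$ runs over the conjugacy classes of
cuspidal Levi subgroups.
\end{theorem}

In \cite{M1} the terms are indexed by a standard parabolic subgroup together with
a class of cuspidal Levi subgroups of its linear part, and are divided by the
order of the relative Weyl group. The pairs of type $(r,t)$ are the orbits of
$\mathfrak S_r\times\mathfrak S_t$ on the ordered partitions of $I$, and that Weyl
group is the stabilizer. This accounts for the sum in \eqref{eq:LM}.

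\section{Endoscopy}\label{sec:endo}

\subsection{Endoscopic groups}

For $S\subset\{1,\dots,n\}$, let
$s_S=\prod_{i\in S}e_i(-1)\in\widehat T=X^*(T)\otimes\C^\times$. The associated
endoscopic group $H_S$ is split, with maximal torus $T$. Its roots are the
$\pm2\eps_i$ for $i\notin S$, and the $\pm\eps_i\pm\eps_{i'}$ for $i\ne i'$ both
in $S$ or both outside $S$. Thus
\[
H_S\simeq G(\Sp_{2n_1}\times\SO_{2n_2}),\qquad n_2=|S|,\quad n_1=n-n_2 .
\]
As $G$ is split with connected center, all its endoscopic groups are split.
Ellipticity then means that the roots have rank $n$, and this leaves the $s_S$
with $|S|\ne1$. Up to isomorphism $S$ is \emph{standard}, that is,
$S=\{n_1+1,\dots,n\}$. We always identify $H_S$ with the standard group by a
permutation of the coordinates, and we use the $L$-embedding that is the identity
on the Weil group.

Put $\lambda_0=1$ and $\lambda_k=2$ for $k>0$. The outer automorphism group of
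the triple is the stabilizer of $S$ in $W$ modulo $W_{H_S}$, so it has order
$\lambda_{n_2}$. For $n_2>0$ it is generated by the automorphism $\theta$ that
changes the sign of $\eps_n$. The group $H_S$ has an elliptic maximal torus over
$\R$ exactly when $n_2$ is even. Let $\Ell^0(G)$ be the set of these triples.

Let $\tau(H)$ be the Tamagawa number, so that
$\iota(G,H)=\tau(G)\tau(H)^{-1}\lambda_{n_2}^{-1}$. For an elliptic maximal torus
$T_e$ of $H_\R$, let $k(H)$ be the order of the image of
$H^1(\R,T_{e,sc})\to H^1(\R,T_e)$, where $T_{e,sc}$ is the inverse image of $T_e$
in the simply connected cover $H_{sc}$ of the derived group.

\begin{lemma}\label{lem:tk}
For $H\in\Ell^0(G)$ we have $\tau(H)=\lambda_{n_2}$ and $\tau(H)k(H)=2^{n-1}$.
For $\Gm$ and $\GL_2$ we have $\tau=k=1$.
\end{lemma}

\begin{proof}
For a split group, $\tau=|\pi_0(Z(\widehat H))|$ by \cite[5.1.1]{K1} and
\cite{K4}. This is the order of the torsion in $X_*(T)$ modulo the coroot lattice.
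That lattice consists of the vectors of $\Z^n$ whose sum over $S$ is even, so
$\tau(H)=\lambda_{n_2}$. On $X_*(T_e)$, complex conjugation is $-1$ on $\Z^n$ and
sends $\mu$ to $\mu-(1,\dots,1)$. Hence $H^1(\R,T_e)=(\Z/2)^n/(1,\dots,1)$. Since
$n_2$ is even, the image of the coroot lattice has index $\lambda_{n_2}$. For
$\Gm$ and $\GL_2$ the center of the dual group is connected and $H^1(\R,T_e)=1$.
\end{proof}

\subsection{Levi subgroups and endoscopic groups}\label{ss:levi}

Following Kottwitz (see \cite[\S2.4]{M1}), a \emph{$G$-endoscopic triple} of $M$
is an endoscopic triple $(M',s_M,\eta_{M,0})$ of $M$ in which $s_M$ is taken
modulo $Z(\widehat G)$ instead of $Z(\widehat M)$. It determines a triple of $G$
whose group $H$ has $M'$ as a Levi subgroup. Let $\Ell^0_G(M)$ be the set of
classes of elliptic $G$-endoscopic triples with $H\in\Ell^0(G)$, and let
$\Lambda_G(M',s_M)$ be the group of outer automorphisms of such a triple.

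Again $s_M=s_S$, now with $S$ taken modulo $W_M$. Ellipticity for $M$ forbids $S$
to cut a block of $I_2$. Only cuspidal $M'$ will contribute, and these triples are
therefore indexed by
\[
(A,B,m_2),\qquad A\subset I_1,\quad B\subset I_2,\quad 0\le m_2\le m,
\qquad |A|\text{ and }m_2\text{ even}.
\]
The set $S$ is the union of the blocks in $A\cup B$ and of the set $S_h$ of the
last $m_2$ indices. We have
\[
M'=M_l\times H_h,\qquad H_h=G(\Sp_{2(m-m_2)}\times\SO_{2m_2}),\qquad
|\Lambda_G(M',s_M)|=\lambda_{m_2},
\]
because $\Lambda_G$ is the stabilizer of $S$ in $W_M$ modulo $W_{M'}$. The group
$M'$ does not depend on $(A,B)$. The characters $\alpha_a$ and the involutions
$u_J$ are defined on $M'$ as on $M$. Lemma \ref{lem:tk} gives
\begin{equation}\label{eq:tk}
\frac{\tau(G)\,\tau(M')\,k(M')}{\tau(H)\,k(H)}=m_M\,2^{-r-2t}.
\end{equation}

The next lemma is a case of a general one of Kottwitz, and we check it directly.

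\begin{lemma}\label{lem:mass}
Let $\varphi(H,M')$ be a $\theta$-invariant function of $H\in\Ell^0(G)$ and of a
conjugacy class of cuspidal Levi subgroups $M'$ of $H$. Then
\[
\sum_H\frac1{\lambda_{n_2}}\sum_{M'}\frac{\varphi(H,M')}{n^H_{M'}}
=\sum_M\frac1{n_M^G}\sum_{(A,B,m_2)}\frac{\varphi(H_S,M')}{\lambda_{m_2}} .
\]
\end{lemma}

\begin{proof}
Up to $\theta$, the pair $(H,M')$ is determined by $m_1=m-m_2$, by $m_2$, and by
the numbers $r_1,t_1$ and $r_2,t_2$ of factors $\Gm,\GL_2$ in the symplectic and
the orthogonal part. The numbers $m_2$ and $r_2$ are even. Put
$N=2^{r+t}r_1!\,t_1!\,r_2!\,t_2!$. On the right this type has total weight
$\binom r{r_2}\binom t{t_2}/(n_M^G\lambda_{m_2})=1/(N\lambda_{m_2})$.

On the left, if $n_2=0$ or $m_2>0$, there is one class, with $n^H_{M'}=N$ and
$\lambda_{n_2}=\lambda_{m_2}$. Otherwise $\lambda_{n_2}=2$ and $\lambda_{m_2}=1$.
There is then one class with $n^H_{M'}=N/2$ if $r_2>0$, and there are two classes
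with $n^H_{M'}=N$ if $r_2=0$. The weights agree in every case.
\end{proof}

\section{Calculations at the infinite place}\label{sec:inf}

\subsection{Notation and reminders}\label{ss:rem}

Let $R\subset X^*$ be a root system that spans the dual of a real vector space
$X$, and whose Weyl group contains $-1$. The stable discrete series constants
$\cb_R(x,\nu)$ are defined for regular $x\in X$ and $\nu\in X^*$. They are
invariant under isomorphisms of root systems, and by \cite[\S3]{GKM} they have the
following properties.
\begin{itemize}
\item[(C1)] $\cb_R=1$ if $X=0$.
\item[(C2)] $\cb_R(x,\nu)$ depends only on the Weyl chambers of $x$ and $\nu$.
\item[(C3)] $\cb_R(x,\nu)=0$ unless $\nu(x)\le0$.
\item[(C4)] Suppose that $x'$ and $x''$ are separated by a single root hyperplane
$Y$, which the segment between them meets at $y$. Let $R_Y$ be the root system on
$Y$ with coroots $R^\vee\cap Y$. Then
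$\cb_R(x',\nu)+\cb_R(x'',\nu)=2\,\cb_{R_Y}(y,\nu|_Y)$.
\end{itemize}

Let $H=H_S$ with $|S|$ even, and let $\gamma\in H(\R)$ be semisimple with
$c(\gamma)>0$. Conjugate $\gamma$ into $T(\C)$, and put
$z_i=e_i(\gamma)c(\gamma)^{-1/2}$ and $y_i=z_i+z_i^{-1}$. The functions to be
compared all transform by the central character of $V$ under positive scalars. So
we take $c(\gamma)=1$ in formulas. Set
\[
d(z)=\prod_{i<i'}(y_i-y_{i'})\prod_i(z_i-z_i^{-1}),\qquad
d_S(z)=\prod_{i\notin S,\ i'\in S}(y_i-y_{i'})\prod_{i'\in S}(z_{i'}-z_{i'}^{-1}).
\]
Then $d$ is the Weyl denominator of $G$, and for standard $S$ that of $H$ is
$d/d_S$. The function $d_S$ is a class function on $H$. It is nonzero exactly at
the $(G,H)$-regular elements.

Let $\Orb\subset\Z^n$ be the $W$-orbit of the sum of $\rho=(n,\dots,1)$ and the
highest weight of $V|_{\Sp_{2n}}$. For $\nu\in\Orb$ let $\eps(\nu)=\det w$, where
$w\nu$ is dominant. Weyl's formula reads
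$\Tr(\gamma,V)=d(z)^{-1}\sum_{\nu\in\Orb}\eps(\nu)z^\nu$.

Let $q(H)$ be half the dimension of the symmetric space of $H$. Then
$q(G)-q(H)=n_1n_2+n_2/2$, so
\begin{equation}\label{eq:q}
(-1)^{q(G)+q(H)}=(-1)^{|S|/2}.
\end{equation}

Take $S$ standard, and let $E$ be an irreducible algebraic representation of $H$
with infinitesimal character $\nu$, chosen dominant. Let $S\Theta_E$ be the sum of
the characters of the discrete series representations having the same central and
infinitesimal characters as $E$. Harish-Chandra's formula \cite[\S4]{GKM} is as
follows. For regular $\gamma$, the value $S\Theta_E(\gamma)$ is zero unless
\begin{equation}\label{eq:comp}
\gamma\in Z(H)(\R)\cdot\mathrm{im}\bigl(H_{sc}(\R)\to H(\R)\bigr),
\end{equation}
and in that case
\begin{equation}\label{eq:HC}
S\Theta_E(\gamma)=(-1)^{q(H)}\,\frac{d_S(z)}{d(z)}
\sum_{w\in W_H}\det(w)\,\cb_{R_\gamma}(x,w\nu)\,z^{w\nu}.
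\end{equation}
Here $R_\gamma$ is the set of real roots of the torus $H_\gamma$ that are positive
at $\gamma$, and $x$ is the logarithm of the split part of $\gamma$. Weights are
restricted to the split part when they occur in $\cb$.

If $M'$ is a cuspidal Levi subgroup of $H$, then $|D^H_{M'}|^{1/2}S\Theta_E$
extends continuously to the whole of an elliptic maximal torus of $M'(\R)$
\cite[Lemma 4.1]{GKM}. The extension is denoted $\Phi^H_{M'}(\cdot,S\Theta_E)$.

\subsection{Transfer}

Take $S$ standard. For each $H$-dominant $\nu\in\Orb$, let $E_\nu$ be the
representation of $H$ with infinitesimal character $\nu$ on which $A_G$ acts as on
$V$. Let $f_\nu$ be the average of the pseudo-coefficients of the $L$-packet of
the contragredient $E_\nu^*$. Kottwitz's test function \cite[\S7]{K3} is
\[
f_{H,\infty}=(-1)^{q(G)}\sum_\nu\eps(\nu)f_\nu .
\]
(His factor $\langle\mu,s_S\rangle=(-1)^{|S|}$ equals $1$.) Put
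$\Theta_S=(-1)^{q(H)}\sum_\nu\eps(\nu)S\Theta_{E_\nu}$. By \eqref{eq:q},
\begin{equation}\label{eq:finf}
\sum_\Pi\Theta_\Pi(\gamma^{-1})\Tr\Pi(f_{H,\infty})=(-1)^{|S|/2}\,\Theta_S(\gamma),
\end{equation}
where $\Pi$ runs over the discrete series $L$-packets with the relevant character
on $A_H(\R)^0$, and $\Theta_\Pi=\sum_{\pi\in\Pi}\Theta_\pi$. For regular $\gamma$
satisfying \eqref{eq:comp}, formula \eqref{eq:HC} gives
\begin{equation}\label{eq:Theta}
\Theta_S(\gamma)=d_S(z)\cdot\frac1{d(z)}\sum_{\nu\in\Orb}\eps(\nu)\,
\cb_{R_\gamma}(x,\nu)\,z^\nu .
\end{equation}
Each of the two factors on the right is unchanged when the coordinates and $S$ are
permuted together. So \eqref{eq:Theta} holds for every $S$ of even cardinality.

Now let $S$ come from $(A,B,m_2)$, and put $\Psi_S=\Phi^{H_S}_{M'}(\cdot,\Theta_S)$.
Let $\gamma$ be elliptic in $M'(\R)$ with $c(\gamma)=1$, and take its coordinates by
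conjugating in $M'(\C)$. Then $z_i$ is real for $i\in I_1$, the two coordinates of
a block of $I_2$ are complex conjugate, and $|z_i|=1$ for hermitian $i$. There is
an elliptic element of $M(\R)$ with the same coordinates, and we also call it
$\gamma$. Put
\[
x_a=\log|z_i|\quad(i\in a),\qquad \nu_a=\sum_{i\in a}\nu_i,\qquad
I^\pm=\{i\in I_1:\pm z_i>0\}.
\]
Thus $\alpha_a(\gamma)=e^{2x_a}$. Write $i\sim i'$ if $i\ne i'$ lie both in $I^+$
or both in $I^-$. Call $A$ \emph{admissible} if $|A\cap I^+|$ and $|A\cap I^-|$ are
even.

For admissible $A\subset J\subset I$, let $R_{J,A}$ be the root system on $\R^J$
consisting of
\[
\pm2x_a\quad(a\in J-A),\qquad
\pm x_i\pm x_{i'}\quad(i\sim i',\text{ both in $A$ or both in $J-A$}).
\]
Its factors are of type $C$, or of type $D$ and even rank, so its constants are
defined. Put
\[
s_{J,A}(x)=\sgn\prod_{i'\in A}\Bigl(x_{i'}\prod_{i\in J-A,\ i\sim i'}
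(x_i^2-x_{i'}^2)\Bigr).
\]
Let $d_h(\gamma)$ be the analogue of $d_S$ for $(M_h,H_h)$, formed with the
hermitian coordinates and $S_h$. Finally, for a function $b$ on $\Orb$, write
\[
[b](\gamma)=\frac{|D_M^G(\gamma)|^{1/2}}{d(z)}\sum_{\nu\in\Orb}\eps(\nu)\,b(\nu)\,z^\nu .
\]

\begin{proposition}\label{prop:Psi}
Let $\gamma$ be elliptic in $M'(\R)$.
\begin{itemize}
\item[(i)] If $c(\gamma)<0$, then $\Psi_S(\gamma)=0$. If $c(\gamma)=1$ and $\gamma$
is $G$-regular, then $\Psi_S(\gamma)=0$ unless $A$ is admissible, and in that case
\[
\Psi_S(\gamma)=d_h(\gamma)\,\bigl[s_{I,A}(x)\,\cb_{R_{I,A}}(x,\cdot)\bigr](\gamma).
\]
In particular $\Psi_S$ does not depend on $B$, and we denote it by $\Psi_A$.
\item[(ii)] $\Psi_A(u_J\gamma)=(-1)^{|J\cap A|}\Psi_A(\gamma)$ for all $J\subset I$.
\item[(iii)] $\Psi_A(\gamma)=0$ unless $\gamma$ is $(M,M')$-regular.
\end{itemize}
\end{proposition}

\begin{proof}
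(i) Condition \eqref{eq:comp} forces $c(\gamma)>0$. When $c(\gamma)=1$, it says
that the orthogonal component of $\gamma$ has trivial spinor norm; note that
$-1\in\SO_{2|S|}(\R)$ has trivial spinor norm, since $|S|$ is even. The spinor norm
of $\gamma$ is the sign of $\prod_{i\in A}z_i$. As $|A|$ is even, the condition
says that $A$ is admissible. Assume this.

The real roots of $G$ are the $\pm\alpha_a$ and the $\pm\eps_i\pm\eps_{i'}$ with
$i\neq i'$ in $I_1$. Hence $R_\gamma=R_{I,A}$. We also have
$|D_M^G|^{1/2}=|D^H_{M'}|^{1/2}|d_S/d_h|$. By \eqref{eq:Theta}, it remains to show
that $d_S/d_h$ is real with sign $s_{I,A}(x)$. We sort its factors.

Those involving an index in a block of $I_2$ come in complex conjugate pairs, so
their product is positive. For the remaining indices, $y_i=\pm2\cosh x_i$ if
$i\in I^\pm$, and $y_i\in[-2,2]$ if $i$ is hermitian. Fix $i\notin S$, and let $i'$
run over one of the sets $S_h$, $A\cap I^+$, $A\cap I^-$, each of which has even
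cardinality. If $i\sim i'$, with both in $I^\pm$, then $y_i-y_{i'}$ has sign
$\pm\sgn(x_i^2-x_{i'}^2)$. In the other cases that occur in $d_S/d_h$, its sign is
independent of $i'$. Finally $z_{i'}-z_{i'}^{-1}=\pm2\sinh x_{i'}$ for
$i'\in A\cap I^\pm$. Every constant sign thus occurs an even number of times, and
what is left is $s_{I,A}(x)$.

(ii) The reflection $u_a\in W$ commutes with complex conjugation and preserves the
roots of $H_S$ and the sets $I^\pm$. It therefore preserves $|D^H_{M'}|$ and the
second factor of \eqref{eq:Theta}. It multiplies $d_S$ by $-1$ if $a\in A$, and by
$1$ otherwise. This proves (ii) for regular $\gamma$, and continuity gives the
rest.

(iii) The functions $b$ that occur in (i) are finite in number. They depend only on
the $\nu_a$, so they are $W_M$-invariant. The sum in $[b]$ is then divisible by the
Weyl denominator of $M$, whose absolute value is $|d|\,|D_M^G|^{-1/2}$. So $[b]$ is
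locally bounded, and the continuous function $\Psi_A$ vanishes wherever $d_h$ does.
\end{proof}

\subsection{The sum over endoscopic groups}

\begin{proposition}\label{prop:arch}
Let $\gamma$ be elliptic in $M'(\R)$, with $c(\gamma)>0$ and $\alpha_a(\gamma)\le1$
for all $a\in I$. Then
\[
\sum_{A\subset I_1,\ |A|\text{ even}}\Psi_A(\gamma)
=(-2)^{r+t}\,\frac{r!\,t!}{m_M}\,d_h(\gamma)\,L_M(\gamma).
\]
\end{proposition}

\begin{proof}
Both sides are continuous. We may therefore assume that $\gamma$ is $G$-regular,
that all $x_a<0$, and that $x$ is generic in the sense of the appendix.

Fix $P=(J_1,\dots,J_k)$, and let $\alpha$ run over the roots of $N_P$. The
Chevalley--Eilenberg complex and Weyl's formula give
\[
\Tr\bigl(\gamma,H^*(\Lie N_P,V)\bigr)=
\frac{\prod_\alpha(1-\alpha(\gamma)^{-1})}{d(z)}\sum_{\nu\in\Orb}\eps(\nu)z^\nu .
\]
The fraction is homogeneous of degree $-\langle\rho_P,\varpi_l\rangle$ under
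$\varpi_l$. So the truncation keeps exactly those $\nu$ for which
$\sum_{a\in J_1\cup\dots\cup J_l}\nu_a>0$ for all $l$. We write this condition as
$\nu>_P0$. Next,
\[
|D_M^{M_P}(\gamma)|^{1/2}\,\delta^{1/2}_{Q_P(\R)}(\gamma)
\prod_\alpha|1-\alpha(\gamma)^{-1}|=|D_M^G(\gamma)|^{1/2}.
\]

It remains to find the sign of $\prod_\alpha(1-\alpha(\gamma)^{-1})$. The roots of
$N_P$ that are not real come in conjugate pairs. A real root contributes $-1$
exactly when $0<\alpha(\gamma)<1$. This holds for the $r+t$ roots $\alpha_a$, and
for $\eps_i+\eps_{i'}$ when $i\sim i'$. It holds for a root $\eps_i-\eps_{i'}$ of
$N_P$ when $i\sim i'$ and $x_i<x_{i'}$; such a root belongs to $N_P$ when $i$ lies
in an earlier part of $P$ than $i'$. The sign is therefore $(-1)^{r+t}\omega_x(P)$,
where
\begin{equation}\label{eq:omega}
\omega_x(P)=(-1)^{\#\{(i,i')\ :\ i\sim i',\ x_i<x_{i'},\
i\text{ is not in an earlier part than }i'\}}.
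\end{equation}
Substituting in \eqref{eq:LM}, we get
\[
L_M(\gamma)=\frac{m_M}{r!\,t!}\,
\Bigl[\nu\mapsto\sum_{P:\ \nu>_P0}(-1)^{|P|}\omega_x(P)\Bigr](\gamma).
\]
The result now follows from Proposition \ref{prop:Psi}(i) and from Proposition
\ref{prop:comb}, applied to each $\nu\in\Orb$.
\end{proof}

\section{Orbital integrals at $p$}\label{sec:p}

Let $X$ and $X_i$ be the elements of $\C[X_*(T)]$ given by $\mu$ and $\eps_i^\vee$.
Put $s_i=-1$ for $i\in S$ and $s_i=1$ otherwise. The orbit of the minuscule
cocharacter $-\mu$ consists of $-\mu$ plus arbitrary sums of distinct
$\eps_i^\vee$. So Kottwitz's twisted transfer \cite[\S7]{K3} to $H=H_S$ of the
function $\phi_j$ for $G$ is the spherical function $f_{H,p}$ with Satake transform
\begin{equation}\label{eq:sat}
p^{jn(n+1)/4}\,X^{-j}\prod_{i=1}^n(1+s_iX_i^j).
\end{equation}
Let $f_{H_h,p}$ be the corresponding function for $(M_h,H_h)$. It is supported
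where $|c|_p=p^j$.

\begin{proposition}\label{prop:p}
Fix $A$ and $m_2$. For semisimple $\gamma'=\gamma_L\gamma_h\in M'(\Q_p)$,
\[
\sum_{B\subset I_2}SO_{\gamma'}\bigl((f_{H_S,p})_{M'}\bigr)
=2^tN_j\,SO_{\gamma_h}(f_{H_h,p})\sum_{J\subset I}(-1)^{|J\cap A|}\,
O_{(u_J\gamma')_L}(\one_{M_l(\Z_p)}),
\]
where the subscript $L$ denotes the linear component.
\end{proposition}

\begin{proof}
Taking the constant term does not change the Satake transform. The hermitian part
of \eqref{eq:sat} gives $N_jf_{H_h,p}$. For a block $\{i,i'\}\in I_2$ we have
\[
\sum_{s=\pm1}(1+sX_i^j)(1+sX_{i'}^j)=2\bigl(1+(X_iX_{i'})^j\bigr).
\]
Hence the sum over $B$ of the linear parts is the function
$2^t\sum_J(-1)^{|J\cap A|}\one_{p_JM_l(\Z_p)}$, where $p_J$ is the central element
$\prod_{a\in J}\alpha_a^\vee(p^j)$. We may assume that $|c(\gamma_h)|_p=p^j$. For
fixed $\gamma_h$, the involution $u_J$ then exchanges $p_JM_l(\Z_p)$ and
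$M_l(\Z_p)$, and it commutes with conjugation by $M_l(\Q_p)$. Stable conjugacy in
$M_l$ is ordinary conjugacy, so the formula follows.
\end{proof}

\section{Stabilization}\label{sec:stab}

\subsection{Normalizations}

\subsubsection*{Haar measures}
We follow \cite{K3}. Adelic groups carry Tamagawa measures, inner forms carry
corresponding measures, and $G(\Z_p)$ and its analogues have volume $1$. On a
direct product we take the product measure.

\subsubsection*{Transfer factors}
Our groups are split, and our $L$-embeddings are the identity on the Weil group. So
at a pair $(\gamma,\gamma)$ with $\gamma\in T(\Q_v)$ regular, a transfer factor is a
constant multiple of $|D^G_T(\gamma)/D^H_T(\gamma)|_v^{1/2}$; to see this, take
trivial $\chi$-data in \cite[\S3]{LS1}. Let $\Delta_v^+$ be the factor for which
the constant is $1$. At $p$ it is the usual unramified normalization.

Any identity between transfer factors that is known up to a constant can be tested
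on $T$. Thus the $\Delta_v^+$ satisfy the product formula \cite[6.4]{LS1} and are
invariant under $\theta$. For the same reason, the factor for $(M,M')$ obtained by
descent is again the positive one:
\begin{equation}\label{eq:desc0}
\Delta_v^{M,+}(\gamma',\gamma)=
|D^H_{M'}(\gamma')/D^G_M(\gamma)|_v^{1/2}\,\Delta_v^+(\gamma',\gamma).
\end{equation}
It depends only on the hermitian components, where it is the positive factor for
$(M_h,H_h)$. Transfer factors extend continuously to $(G,H)$-regular pairs
\cite[2.4]{LS2}.

Write $f^+$ for a transfer of a function $f$ on $G(\Af^p)$ with respect to
$\Delta^+$. Transfer commutes with constant terms \cite[Lemma 6.3.3]{M1}: for
$(M,M')$-regular semisimple $\gamma'$,
\begin{equation}\label{eq:desc}
SO_{\gamma'}\bigl((f^+)_{M'}\bigr)=
\sum_\gamma\Delta^{M,+}(\gamma',\gamma)\,e(M_\gamma)\,O_\gamma(f_M).
\end{equation}
Here $\gamma$ runs over the classes in $M(\Af^p)$ that are images of $\gamma'$, and
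$e$ is Kottwitz's sign. The orbital integrals of $f_M$ are invariant under
$\Nor_G(M)$.

The normalization in \cite[\S7]{K3} and \cite{M2} is different. At $p$ it is
$\Delta_p^+$. At infinity, take $S$ standard, and use the diagonal torus of the
maximal compact subgroup $\mathrm U(n)\subset\Sp_{2n}(\R)$ with its usual
coordinates. If $\gamma$ is in this torus and $\gamma_H$ is elliptic with the same
coordinates $z$, the factor is
\begin{equation}\label{eq:Dinf}
\Delta_\infty(\gamma_H,\gamma)=(-1)^{q(G)+q(H)}d_S(z)=(-1)^{n_2/2}d_S(z).
\end{equation}
(This is Kottwitz's $\Delta_{j,B}$; his character $\chi$ is $\rho-\rho_H$ here.) The
factors at the other places are normalized by the product formula. Let
$f_H^{p,\infty}$ be a transfer of $f^{p,\infty}$ for these factors, and put
\[
f_H^{(j)}=f_H^{p,\infty}\,f_{H,p}\,f_{H,\infty}.
\]

\begin{lemma}\label{lem:sign}
We have $\Delta_\infty=(-1)^{n_2/2}\Delta_\infty^+$. Consequently we may take
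$f_H^{p,\infty}=(-1)^{n_2/2}(f^{p,\infty})^+$.
\end{lemma}

\begin{proof}
The two factors are proportional and have the same absolute value, so one nonzero
value suffices. The group $M=\Gm^{n_1}\times\GL_2^{n_2/2}\times\GSp_0$ is a Levi
subgroup of both $G$ and $H$. By \eqref{eq:desc0},
$\Delta^+_\infty(\gamma,\gamma)>0$ for $G$-regular $\gamma\in M(\R)$. By
continuity this remains true for $(G,H)$-regular $\gamma$.

Let $\gamma$ be a rotation through $\pi/2$ in each $\GL_2$ and trivial in the other
factors. Its coordinates are
$z=(1,\dots,1,\sqrt{-1},-\sqrt{-1},\dots,\sqrt{-1},-\sqrt{-1})$, and
$d_S(z)=2^{n_1n_2}4^{n_2/2}>0$. In particular $\gamma$ is $(G,H)$-regular. In
$G(\R)$ it lies in $\SO(n)\subset\mathrm U(n)$, and it is conjugate under
$\mathrm U(n)$ to the diagonal element with entries $z$. In $H(\R)$ it is stably
conjugate to the elliptic element with coordinates $z$. So \eqref{eq:Dinf} applies,
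and $\Delta_\infty(\gamma,\gamma)$ has sign $(-1)^{n_2/2}$.
\end{proof}

\subsection{Kottwitz's distributions and the elliptic terms}

Let $Y$ be a reductive $\Q$-group that has a real inner form $\overline Y$
anisotropic modulo $A_Y$. Put
$\vb(Y)=e(\overline Y)\vol(\overline Y(\R)/A_Y(\R)^0)$. The centralizers in $M_l$
are products of groups $\Gm$, $\GL_2$ and multiplicative groups of quadratic
fields. For these groups $\tau=1$ and the elliptic real tori have trivial $H^1$, so
the formula of \cite[7.10]{GKM} reads
\begin{equation}\label{eq:chi}
\chi(M_{l,\gamma_L})=\vb(M_{l,\gamma_L})^{-1}.
\end{equation}

For a cuspidal Levi subgroup $M'$ of $H$ and $f=f^\infty f_\infty$, Kottwitz sets
\begin{multline}\label{eq:ST}
ST^H_{M'}(f)=(-1)^{\dim A_{M'}/A_H}\,\frac{\tau(M')k(M')}{k(H)}
\sum_{\gamma'}\frac{SO_{\gamma'}(f^\infty_{M'})}{\bar\iota(\gamma')\,\vb(M'_{\gamma'})}\\
\times\sum_\Pi\Phi^H_{M'}(\gamma'^{-1},\Theta_\Pi)\Tr\Pi(f_\infty).
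\end{multline}
Here $\gamma'$ runs over the stable semisimple classes of $M'(\Q)$ that are elliptic
over $\R$, and $\bar\iota(\gamma')$ is the number of rational components of the
centralizer. For other Levi subgroups $ST^H_{M'}=0$. Finally
$ST^H=\sum_{M'}(n^H_{M'})^{-1}ST^H_{M'}$, summed over conjugacy classes. See
\cite[Chapter 5]{M1} and \cite[\S5]{S} for accounts of these definitions.

We use Kottwitz's theorem for $M_h$ in the following form. For even $m_2$, let
$\Gamma_h(m_2)$ be the set of stable classes in $H_h(\Q)$ that are elliptic over
$\R$, are $(M_h,H_h)$-regular, and have $c>0$. Their centralizers are connected
\cite[Lemma 3.2]{K2}. A class function on $M_h(\C)$ can be evaluated at such a class
through its image.

\begin{proposition}\label{prop:Kott}
For $h\in C_c^\infty(M_h(\Af^p))$ and any function $\psi$ on the semisimple classes
of $M_h(\C)$,
\begin{multline*}
\sum_{(\gamma_0;\gamma,\delta)\in C_j}c(\gamma_0;\gamma,\delta)\,O_\gamma(h)\,
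TO_\delta(\phi_j)\,\psi(\gamma_0)\\
=\sum_{m_2}\frac1{\lambda_{m_2}}\sum_{\gamma_h\in\Gamma_h(m_2)}
\frac{SO_{\gamma_h}(h^+)\,SO_{\gamma_h}(f_{H_h,p})}{\vb(H_{h,\gamma_h})}\,
d_h(\gamma_h)\,\psi(\gamma_h).
\end{multline*}
\end{proposition}

\begin{proof}
Suppose that $m>0$. When $\psi$ is the character of an algebraic representation,
this is Kottwitz's stabilization \cite[\S4 and Theorem 7.2]{K3}. (The transfer and
fundamental lemmas assumed there are now theorems; see \cite[\S5.3]{M1}.) To put it
in the above form, note that $\iota(M_h,H_h)\tau(H_h)=\lambda_{m_2}^{-1}$. The stable
orbital integral at infinity is $\vb^{-1}\Delta_\infty\psi$ by \cite[\S7]{K3}, and
the signs $(-1)^{m_2/2}$ in \eqref{eq:Dinf} and Lemma \ref{lem:sign} cancel.

Only a finite set of classes, independent of $\psi$, occurs on the two sides. Indeed,
the supports at the finite places confine $c$ to a finite set and bound the
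denominators of the characteristic polynomial, and ellipticity forces the eigenvalues
to have absolute value $c^{1/2}$. Characters span an algebra that separates semisimple
classes. So every $\psi$ agrees on this finite set with a linear combination of
characters.

If $m=0$, both sides equal $\vb(\Gm)^{-1}\sum h(\gamma_0)\psi(\gamma_0)$, summed over
the positive rationals with $|\gamma_0|_p=p^j$. Indeed, each such $\gamma_0$ is the
norm of a unique twisted class $\delta$, and
$\vol(\Q^\times\backslash\Af^\times)\,\vb(\Gm)=\tau(\Gm)=1$.
\end{proof}

\subsection{Stabilization of the fixed point formula}

Choose $C>0$ such that $|\alpha_a|_{\Af^p}\ge C^{-1}$ on the support of
$f^{p,\infty}_M$, for all $a\in I$. For $f^{p,\infty}=\one_{K^p}$ one can take $C=1$.

\begin{theorem}\label{th:main}
Let $M$ be a cuspidal standard Levi subgroup of $G$. If $p^j\ge C$, then
\[
\Tr_M(f^\infty,j)=\frac1{n_M^G}\sum_{(M',s_M,\eta_{M,0})\in\Ell_G^0(M)}
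\frac{\tau(G)}{\tau(H)\,|\Lambda_G(M',s_M)|}\;ST^H_{M'}(f_H^{(j)}).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For $j$ large,
\[
\Tr\bigl(\mathrm{Frob}_p^j\times f^\infty,IH^*(S^K,V)\bigr)
=\sum_{H\in\Ell^0(G)}\iota(G,H)\,ST^H(f_H^{(j)}).
\]
\end{corollary}

\begin{proof}
The automorphism $\theta$ preserves the stable orbital integrals of $f_H^{p,\infty}$.
It changes the sign of \eqref{eq:sat} and of $\Theta_S$. So $ST^H_{M'}(f_H^{(j)})$ is
unchanged when $M'$ is replaced by $\theta(M')$. Now apply Theorem \ref{th:fp},
Theorem \ref{th:main}, and Lemma \ref{lem:mass} with
$\varphi(H,M')=\tau(G)\tau(H)^{-1}ST^H_{M'}(f_H^{(j)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Call the right side $\Tr'_M$. It is a sum over $(A,B,m_2)$ as in \S\ref{ss:levi}. By
Proposition \ref{prop:Psi}, the only classes that contribute to \eqref{eq:ST} are the
$\gamma'=\gamma_L\gamma_h$ with $\gamma_L$ as in \eqref{eq:TrM} and
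$\gamma_h\in\Gamma_h(m_2)$. For these, $\bar\iota(\gamma')=1$. All the sums below are
finite, for the reason given in the proof of Proposition \ref{prop:Kott}.

Let $h_{\gamma_L}\in C_c^\infty(M_h(\Af^p))$ be obtained from $f^{p,\infty}_M$ by
taking the orbital integral at $\gamma_L$ in the linear variable. By \eqref{eq:desc}
and Lemma \ref{lem:sign},
\[
SO_{\gamma'}\bigl((f_H^{p,\infty})_{M'}\bigr)=(-1)^{|S|/2}\,SO_{\gamma_h}(h_{\gamma_L}^+).
\]
By \eqref{eq:finf}, the sum over $\Pi$ in \eqref{eq:ST} is
$(-1)^{|S|/2}\Psi_A(\gamma')$. The two signs cancel. Put
\[
w(\gamma')=\vb(M'_{\gamma'})^{-1}\,SO_{\gamma_h}(h^+_{\gamma_L})\,
SO_{\gamma_h}(f_{H_h,p}).
\]
This does not depend on $(A,B)$. It is invariant under the $u_J$, since they preserve
$\gamma_h$, the centralizer, and the orbital integrals of $f_M^{p,\infty}$.

Only the factor at $p$ depends on $B$, so we can sum over $B$ by Proposition
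\ref{prop:p}. Using \eqref{eq:tk} and $n_M^G=2^{r+t}r!\,t!$, we find
\[
\Tr'_M=\frac{m_MN_j}{(-4)^{r+t}\,r!\,t!}\sum_{m_2}\frac1{\lambda_{m_2}}
\sum_{\gamma'}\sum_{A}\sum_{J\subset I}
w(\gamma')\,(-1)^{|J\cap A|}\,\Psi_A(\gamma')\,O_{(u_J\gamma')_L}(\one_{M_l(\Z_p)}).
\]
In the term indexed by $J$, replace $\gamma'$ by $u_J\gamma'$. By Proposition
\ref{prop:Psi}(ii), the $2^{r+t}$ subsets $J$ all give the same contribution. Thus
\begin{equation}\label{eq:last}
\Tr'_M=\frac{m_MN_j}{(-2)^{r+t}\,r!\,t!}\sum_{m_2}\frac1{\lambda_{m_2}}
\sum_{\gamma'}w(\gamma')\,O_{\gamma_L}(\one_{M_l(\Z_p)})\sum_A\Psi_A(\gamma').
\end{equation}

Suppose that $\gamma'$ contributes to \eqref{eq:last}. Then $|c(\gamma')|_p=p^j$ and
$\gamma_L$ is conjugate into $M_l(\Z_p)$, so $|\alpha_a(\gamma')|_p=p^j$. An image of
$\gamma'$ lies in the support of $f_M^{p,\infty}$, so
$|\alpha_a(\gamma')|_{\Af^p}\ge C^{-1}$. The product formula gives
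$|\alpha_a(\gamma')|_\infty\le Cp^{-j}\le1$. Proposition \ref{prop:arch} therefore
applies. Together with \eqref{eq:chi}, it turns \eqref{eq:last} into
\begin{multline*}
\Tr'_M=N_j\sum_{\gamma_L}\chi(M_{l,\gamma_L})\,O_{\gamma_L}(\one_{M_l(\Z_p)})\\
\times\sum_{m_2}\frac1{\lambda_{m_2}}\sum_{\gamma_h\in\Gamma_h(m_2)}
\frac{SO_{\gamma_h}(h^+_{\gamma_L})\,SO_{\gamma_h}(f_{H_h,p})}{\vb(H_{h,\gamma_h})}\,
d_h(\gamma_h)\,L_M(\gamma_L\gamma_h).
\end{multline*}
For each $\gamma_L$, apply Proposition \ref{prop:Kott} with $h=h_{\gamma_L}$ and
$\psi(\gamma_0)=L_M(\gamma_L\gamma_0)$. Since
$O_\gamma(h_{\gamma_L})=O_{\gamma_L\gamma}(f_M^{p,\infty})$, and in view of
\eqref{eq:Nj}, the result is \eqref{eq:TrM}.
\end{proof}

\begin{remark}
Four conventions should be noted when comparing with the arXiv text of \cite{M2}.
The number $k(H)$ is defined here with the simply connected cover, not the derived
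group; this gives the values used in that paper. The order of $\Lambda_G$ is the one
given by its definition, which is $2$ when $m_2>0$, although Lemma 2.2.3 there lists
$1$ for $M\ne G$. The constant $c(\gamma_0;\gamma,\delta)$ is Kottwitz's, including
its $\ker^1$ factor, which is treated there as trivial. The sum in Theorem
\ref{th:fp} takes one standard Levi subgroup from each conjugacy class.
\end{remark}

\appendix
\section{The combinatorial identity}

Let $I=I^+\sqcup I^-\sqcup I_2$ be a finite set. Define $\sim$, admissible subsets of
$I^+\cup I^-$, $R_{J,A}$, $s_{J,A}$ and $\omega_x(P)$ as in Section \ref{sec:inf}. Fix
$\nu\in\R^I$ with $\nu_a\ne0$ for all $a$, and $\nu_i\ne\pm\nu_{i'}$ for $i\sim i'$.
Every element of $\Orb$ gives such a $\nu$. We view $\nu$ as the linear form
$\sum\nu_ax_a$, which is regular for every $R_{J,A}$, and we put
$\nu(J)=\sum_{a\in J}\nu_a$. Define
\[
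E_J(x)=\sum_{A\subset J\text{ admissible}}s_{J,A}(x)\,\cb_{R_{J,A}}(x,\nu),
\]
where $x$ and $\nu$ are restricted to $J$. Then $E_\varnothing=1$, and $E_J$ is locally
constant off the \emph{walls} $x_a=0$ and $x_i=\pm x_{i'}$ ($i\sim i'$) with indices in
$J$. Call $x\in\R^I$ \emph{generic} if the numbers $x_a$ and $(x_i+x_{i'})/2$, for
unordered pairs $i\sim i'$, are all distinct.

\begin{proposition}\label{prop:comb}
If $x$ is generic and all $x_a<0$, then
\[
E_I(x)=(-2)^{|I|}\sum_P(-1)^{|P|}\omega_x(P).
\]
The sum is over the ordered partitions $P=(J_1,\dots,J_k)$ of $I$ such that
$\nu(J_1\cup\dots\cup J_l)>0$ for all $l$.
\end{proposition}

\begin{lemma}\label{lem:wall}
Let $y\in\R^J$ lie on exactly one wall, and let $x',x''$ be close to $y$ on opposite
sides of it.
\begin{itemize}
\item[(i)] If the wall is $x_i+x_{i'}=0$, then $E_J(x')+E_J(x'')=0$.
\item[(ii)] If the wall is $x_a=0$, then $E_J(x')+E_J(x'')=2E_{J-a}(y)$.
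\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the wall is not a root hyperplane of $R_{J,A}$. This means that $A$
separates $i$ from $i'$ in case (i), and that $a\in A$ in case (ii). Then the constant
is the same at $x'$ and $x''$, while $s_{J,A}$ changes sign. So $A$ contributes $0$.
For every other $A$, the sign $s_{J,A}$ is constant near $y$. By (C4), the contribution
of $A$ is $2s_{J,A}(y)\,\cb_{R'}(y,\nu)$, where $R'$ is the root system on the wall.

In case (ii), $R'=R_{J-a,A}$. Moreover $s_{J,A}(y)=s_{J-a,A}(y)$, because the extra
factors $-y_{i'}^2$, for $i'\in A$ with $i'\sim a$, are even in number. This proves
(ii).

In case (i), the remaining subsets come in pairs $A$ and $A\cup\{i,i'\}$, with
$i,i'\notin A$. Both give $R'=\{\pm(x_i-x_{i'})\}\cup R_{J-\{i,i'\},A}$. Since
$y_i^2=y_{i'}^2$, the factors that compare a third index with $i$ and with $i'$ are
equal, so they do not affect either sign. Hence
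\[
s_{J,A\cup\{i,i'\}}(y)=\sgn(y_iy_{i'})\,s_{J,A}(y)=-s_{J,A}(y),
\]
and the two contributions cancel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comb}]
Order $I$ so that $a\mapsto x_a$ is increasing. Consider the $\Q$-algebra generated by
elements $\xi_a$, $a\in I$, of square zero, where $\xi_i$ and $\xi_{i'}$ anticommute if
$i\sim i'$ and commute otherwise. Let $\xi_J$ be the product of the $\xi_a$, $a\in J$,
in increasing order, and $\xi_J^{\mathrm{op}}$ the product in decreasing order. The
$\xi_J$ form a basis, and \eqref{eq:omega} says that
\begin{equation}\label{eq:op}
\xi_{J_1}^{\mathrm{op}}\cdots\xi_{J_k}^{\mathrm{op}}=\omega_x(P)\,\xi_I .
\end{equation}
For $u\in\R$ put $x(u)=x+u(1,\dots,1)$. Off the walls, define
\[
F(u)=\sum_{J\subset I}2^{-|J|}\,\sigma_J(x(u))\,E_J(x(u))\,\xi_J,\qquad
\sigma_J(v)=\sgn\Bigl(\prod_{a\in J}(-v_a)
\prod_{\{i,i'\}\subset J,\ i\sim i'}(-v_i-v_{i'})\Bigr).
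\]
For $u\le0$, $F(u)$ is a constant $F_-$ whose coefficient of $\xi_I$ is
$2^{-|I|}E_I(x)$. For large $u$ it is a constant $F_+$.

As $u$ increases, $x(u)$ crosses the walls $x_i+x_{i'}=0$ and $x_a=0$ one at a time,
and it crosses no others. Only the coefficients for which $J$ contains the indices of
the wall can change. At a wall $x_i+x_{i'}=0$, both $\sigma_J$ and $E_J$ change sign, by
Lemma \ref{lem:wall}(i). So $F$ does not change.

Consider a wall $x_a=0$, crossed at $y$, and a set $J$ containing $a$. Let $\kappa$ be
the number of $i\in J$ with $i\sim a$ and $i>a$. Then $\sigma_J$ equals
$(-1)^\kappa\sigma_{J-a}(y)$ just before the crossing and the opposite just after. By
Lemma \ref{lem:wall}(ii), the coefficient of $\xi_J$ changes by
$-(-1)^\kappa\,2^{-|J-a|}\sigma_{J-a}(y)E_{J-a}(y)$. Since
$\xi_{J-a}\,\xi_a=(-1)^\kappa\xi_J$, this says that $F$ is multiplied on the right by
$1-\xi_a$. These walls are met in decreasing order of $a$, so
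\begin{equation}\label{eq:WH}
F_+=F_-\,g,\qquad g=\sum_{J\subset I}(-1)^{|J|}\,\xi_J^{\mathrm{op}}.
\end{equation}

Suppose that $J\ne\varnothing$ and that $\xi_J$ occurs in $F_-$. Then
$\cb_{R_{J,A}}(x,\nu)\ne0$ for some $A$. By (C2) and (C3), $\nu'(x(u))\le0$ on $\R^J$
for all $u\le0$ and all $\nu'$ near $\nu$. Letting $u\to-\infty$ gives $\nu'(J)\ge0$ for
all such $\nu'$, and hence $\nu(J)>0$. In the same way, $\xi_J$ can occur in $F_+$ only
if $\nu(J)<0$.

Let $\pi$ be the linear projection that keeps the $\xi_J$ with $\nu(J)>0$ and kills the
others. We have shown that $F_-=1+\pi(F_-)$ and $\pi(F_+)=0$. By \eqref{eq:WH},
\[
F_-=1+\pi\bigl(F_-(1-g)\bigr).
\]
Since $1-g$ has no constant term, iteration terminates. It gives
\[
F_-=\sum_{k\ge0}(-1)^k\sum_{(J_1,\dots,J_k)}(-1)^{|J_1|+\dots+|J_k|}\,
\xi_{J_1}^{\mathrm{op}}\cdots\xi_{J_k}^{\mathrm{op}},
\]
where the $J_l$ are nonempty and disjoint, and $\nu(J_1\cup\dots\cup J_l)>0$ for all
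$l$. Taking the coefficient of $\xi_I$ and using \eqref{eq:op} completes the proof.
\end{proof}

\end{document}
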